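\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}

\begin{document}

\title{Optimal harvesting of a Fisher-KPP population:\\ chattering of marine reserves in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We maximize the yield $\int_\Omega hu$ over the fishing efforts $0\le h\le\kappa$, where $-\Delta u=u(1-u-h)$ in $\Omega$ and $u=0$ on $\partial\Omega$. For an interval, Neubert found numerically in 2003 that the best effort has one no-take reserve in small habitats and infinitely many in large ones. We first prove that the maximizer is unique in any dimension. We then solve the one-dimensional problem for $\kappa>1/2$: as the length grows, the number of reserves takes the values $1,2,3,\dots$ in this order, and it is infinite from a finite critical length on. For $\kappa\le 1/2$ it never exceeds two. Finally, for $\kappa>1/2$ and in any dimension, we show that in every large dilation of a smooth domain the reserves are infinitely many nested shells, which accumulate geometrically on a $C^1$ hypersurface.
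\end{abstract}

\noindent {\bf Key-words:} optimal harvesting, marine reserves, Fuller phenomenon, free boundary.

\smallskip
\noindent {\bf AMS classification.} 49K15, 49K20, 35R35, 92D25

\section{Introduction}

This paper determines the fishing efforts that maximize the yield
$$F(h):=\int_\Omega h\,u_h \qquad\hbox{over}\qquad \mathcal A(\Omega):=\{h\in L^\infty(\Omega),\ 0\le h\le\kappa\}.$$
Here $\kappa>0$, $\Omega\subset\R^d$ is a smooth bounded connected open set, and $u_h$ is the positive solution of
\begin{equation}\label{eq:u}
-\Delta u=u(1-u-h)\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega .
\end{equation}
This solution exists if and only if the principal Dirichlet eigenvalue of $-\Delta+h$ is less than $1$, and it is then unique and less than $1$ (see \cite{CC}). Otherwise we set $u_h:=0$. We always assume that the principal eigenvalue $\lambda_1(\Omega)$ of $-\Delta$ is less than $1$, since $F\equiv0$ in the other case. Replacing $\Omega$ by $\Omega_L:=L\Omega$ amounts to working in $\Omega$ with diffusivity $1/L^2$.

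\subsection{Earlier works}

The problem was introduced by Neubert \cite{Neubert}, for $\Omega=(0,L)$, to decide whether closing areas to fishing is compatible with the largest catch. He concluded that reserves are always part of the optimal strategy. He found one central reserve for small $L$, and for large $L$ a {\em chattering} effort, with infinite sequences of reserves separated by intensely fished zones. This description rests on the numerical solution of the optimality system, as De Leenheer points out in \cite{DL}. De Leenheer solved a model with affine growth explicitly, and found at most one reserve in that model. To our knowledge, Neubert's description has not been proved, and no analogue is known for $d\ge2$.

In several dimensions, Ding and Lenhart \cite{DingLenhart} obtained existence, optimality conditions and uniqueness results for yields penalized by the cost or the variation of the effort. Measure-valued efforts were studied in \cite{BCS}, and time-dependent ones in \cite{KXL}. Mazari and Ruiz-Balet \cite{MRB} exhibited concave and bang-bang regimes under Neumann conditions and an integral constraint. For bilinear problems whose criterion is monotone in the control, Ferreri, Mazari-Fouquer and Prunier \cite{FMP} recently proved that planar optimal sets are bounded by finitely many smooth curves. The yield is not monotone, and we will see that this finiteness fails for it.

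Chattering was discovered by Fuller \cite{Fuller}. For ordinary differential equations it is stable under perturbations, and the local synthesis near a singular arc of order two is well understood \cite{Kupka,ZB}. That theory accounts for the local behaviour near an accumulation point when $d=1$. It does not count the switches of a boundary value problem, and it does not apply when $d\ge2$. For partial differential equations, Christof \cite{Christof} recently constructed a target for which a parabolic boundary control chatters in time.

Nadin \cite{Nadin} studies a different question, the optimal distribution of resources for the total population. He uses the conservation of the Hamiltonian to interlace the switches with the critical points of the state. He cuts the interval at these points, and builds optimizers by reflecting and repeating one cell. We use his interlacing argument and a similar cutting in Section \ref{sec:1d}, where a cell turns out to be repeated with a change of scale.

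Three other classical ideas are used. The first is a sufficiency argument of Arrow--Mangasarian type \cite{SS}. The second is the monotonicity of a Wronskian, familiar for fourth order equations \cite{LN} and in energy proofs of compact support \cite{Bernis}. The third is improvement of flatness, which was applied to the biharmonic obstacle problem in \cite{Aleksanyan}. Here it has to be carried out around a profile that changes sign infinitely often.

\subsection{Statement of the results}

\begin{definition}
A {\em reserve} of $h\in\mathcal A(\Omega)$ is a connected component of the largest open subset of $\Omega$ on which $h=0$ a.e.
\end{definition}

\begin{theorem}\label{th:uniq}
The functional $F$ has a unique maximizer $\overline h$, and $\overline h\in\{0,\frac12,\kappa\}$ a.e. If $\kappa\ge\frac12$, then $\overline h$ has at least one reserve.
\end{theorem}

The value $\frac12$ is the best effort for the model without space. The next result confirms Neubert's description, and shows that chattering occurs exactly when $\kappa$ exceeds this value.

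\begin{theorem}\label{th:1d}
Let $\Omega=(0,L)$ with $L>\pi$. If $\kappa\le\frac12$, then $\overline h$ has at most two reserves. If $\kappa>\frac12$, there exist $b<\infty$, $\rho\in(0,1)$ and sequences
$$\pi=L_0<L_1<L_2<\dots\to 2b,\qquad 0=b_0<b_1<b_2<\dots\to b,$$
depending only on $\kappa$, with the following properties.
\begin{enumerate}
\item[(i)] If $L_{n-1}<L\le L_n$, then $\overline h\in\{0,\kappa\}$ a.e. and $\overline h$ has exactly $n$ reserves.
\item[(ii)] If $L\ge2b$, then $\overline h(x)=h_*(\min\{x,L-x\})$, where
$$h_*:=\kappa\ \hbox{ on }(b_{2k},b_{2k+1}),\qquad h_*:=0\ \hbox{ on }(b_{2k+1},b_{2k+2}),\qquad h_*:=\tfrac12\ \hbox{ on }(b,\infty).$$
In this range $F(\overline h)-L/4$ does not depend on $L$, and $u_{\overline h}'$ has exactly one zero in each $(b_k,b_{k+1})$, $k\ge1$.
\item[(iii)] One has $(b-b_{k+2})/(b-b_k)\to\rho$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

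Our main result is that every one of these reserves persists, as a closed shell, along a curved boundary. We denote by $n(\sigma)$ the inner unit normal at $\sigma\in\partial\Omega_L$.

\begin{theorem}\label{th:nd}
Let $d\ge1$ and $\kappa>\frac12$. For all $L$ large enough, there exist $C^1$ functions $0=t_0<t_1<t_2<\dots<t_\infty$ on $\partial\Omega_L$, with $t_k\to t_\infty$, such that the maximizer in $\Omega_L$ is given by
$$\overline h\big(\sigma+t\,n(\sigma)\big)=\left\{\begin{array}{ll}\kappa&\hbox{if }t_{2k}(\sigma)<t<t_{2k+1}(\sigma),\\ 0&\hbox{if }t_{2k+1}(\sigma)<t<t_{2k+2}(\sigma),\end{array}\right.\qquad k\ge0,$$
and $\overline h=\frac12$ a.e. in the rest of $\Omega_L$. In particular, $\overline h$ has infinitely many reserves. For every $\sigma$,
$$\frac{t_\infty(\sigma)-t_{k+2}(\sigma)}{t_\infty(\sigma)-t_k(\sigma)}\to\rho\quad\hbox{as }k\to\infty .$$
Moreover, $t_k\to b_k$ and $t_\infty\to b$ as $L\to\infty$, uniformly in $\sigma$.
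\end{theorem}

\begin{remark}
When $\kappa=1$, equation (\ref{eq:Q}) below, which defines $\rho$, is the optimality system of Fuller's problem. Then $\sqrt\rho$ is Fuller's ratio $0.2421\dots$ (see \cite{ZB}), so that each reserve is eventually about $17$ times thinner than the previous one.
\end{remark}

\section{Uniqueness of the maximizer}

Theorem \ref{th:uniq} will follow from the fact that the first order conditions are sufficient.

We call {\em extremal} in an open set a triple $(u,p,h)$, with $u,p\in W^{2,s}_{loc}$ for all $s<\infty$, $0\le u\le1$, $p\ge0$ and $0\le h\le\kappa$, such that
\begin{equation}\label{eq:sys}
\begin{array}{c}
\Delta u=u(u-1+h),\qquad \Delta p=(2u-1)p+h(p-1),\\[3pt]
h=\kappa\ \hbox{ a.e. on }\{p<1\},\qquad h=0\ \hbox{ a.e. on }\{p>1\}.
\end{array}
\end{equation}
Note that $h(p-1)=-\kappa(1-p)_+$. These conditions are preserved when $u$ and $p$ converge locally uniformly and $h$ converges weakly-$*$. A {\em Dirichlet extremal} is an extremal in $\Omega$ such that $u,p\in W^{2,s}(\Omega)$, $u>0$ in $\Omega$ and $u=p=0$ on $\partial\Omega$. Since $p\equiv0$ is incompatible with (\ref{eq:sys}), the strong maximum principle then gives $p>0$ in $\Omega$.

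The first lemma is standard (compare \cite{DingLenhart,Neubert}).

\begin{lemma}\label{lem:nec}
A maximizer exists. For any maximizer $h$, there is a Dirichlet extremal $(u_h,p,h)$.
\end{lemma}

\begin{proof}
Small positive constants $h$ show that $\sup F>0$. Along a maximizing sequence, we may assume that $h_j\to h$ weakly-$*$ and $u_{h_j}\to u$ in $C^1$. Then $u\ge0$ solves (\ref{eq:u}) and $\int hu=\sup F>0$, so $u=u_h$ and $h$ is a maximizer.

Let $h$ be any maximizer and $u=u_h$. The operator $-\Delta+u-1+h$ has principal eigenvalue $0$, so that of $\mathcal L:=-\Delta+2u-1+h$ is positive. Hence $\mathcal Lp=h$ has a solution $p>0$ vanishing on $\partial\Omega$. By the implicit function theorem, $u_h$ is differentiable with respect to $h$, and $\mathcal L\dot u=-\dot hu$. The derivative of $F$ is therefore $\int(\dot hu+h\dot u)=\int\dot h\,u(1-p)$, which gives the second line of (\ref{eq:sys}).
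\end{proof}

\begin{lemma}\label{lem:suff}
If $(u,p,h)$ is a Dirichlet extremal, then $F(h)=\int_\Omega pu^2$, and $h$ is the only maximizer.
\end{lemma}

\begin{proof}
Let $g\in\mathcal A(\Omega)$ and $w=u_g$. We add $\int p(\Delta w+w-w^2-gw)=0$ to $F(g)$, integrate by parts and use the equation for $p$. This gives
$$F(g)=\int_\Omega \big(2puw-pw^2+w(g-h)(1-p)\big).$$
For $g=h$ we obtain $F(h)=\int pu^2$. It follows that
$$F(h)-F(g)=\int_\Omega p(u-w)^2+\int_\Omega w\,|h-g|\,|1-p|\ \ge0 .$$
Equality forces $w=u$, and then $g=h$ by (\ref{eq:u}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
Uniqueness follows from the two lemmas. The Laplacian of a $W^{2,s}$ function vanishes a.e. on each of its level sets. So a.e. on $\{p=1\}$, (\ref{eq:sys}) gives first $u=\frac12$ and then $h=\frac12$. Thus $h\in\{0,\frac12,\kappa\}$, and $\{h=0\}=\{p>1\}$ up to a null set.

Suppose that $\kappa\ge\frac12$ and $p\le1$ in $\Omega$. Then $h\ge\frac12$, and $u\le\frac12$ by the maximum principle. Hence $h-pu$ is nonnegative, and positive near $\partial\Omega$. This contradicts $\int hu=\int pu^2$. The open set $\{p>1\}$ is therefore nonempty.
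\end{proof}

\section{The interior of a large habitat}

We show here that the optimal effort equals $\frac12$ beyond a fixed distance from the boundary. From now on $\kappa>\frac12$, unless otherwise stated. The constant triple $(\frac12,1,\frac12)$ is then an extremal, which we call {\em singular}. For any extremal we write
$$v:=u-\tfrac12,\qquad q:=p-1,\qquad\hbox{so that}\qquad \Delta q=2pv+hq .$$

\begin{lemma}\label{lem:wr}
Consider two extremals, and let $z:=u_2-u_1$ and $y:=p_2-p_1$. Then
\begin{equation}\label{eq:wr}
z\Delta y-y\Delta z=(p_1+p_2)z^2+\big(u_2|q_1|+u_1|q_2|\big)|h_2-h_1| .
\end{equation}
In particular, with $c_0:=\frac12\min\{\frac12,\kappa-\frac12\}$, every extremal satisfies
\begin{equation}\label{eq:wr0}
v\Delta q-q\Delta v\ge v^2+c_0|q| .
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations gives
\begin{equation}\label{eq:diff}
\begin{array}{l}
\Delta z=(u_1+u_2-1)z+h_2u_2-h_1u_1,\\[2pt]
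\Delta y=(u_1+u_2-1)y+(p_1+p_2)z+h_2q_2-h_1q_1 .
\end{array}
\end{equation}
Hence $z\Delta y-y\Delta z=(p_1+p_2)z^2+u_2q_1(h_2-h_1)+u_1q_2(h_1-h_2)$, and the last two terms are nonnegative by (\ref{eq:sys}). To get (\ref{eq:wr0}), take the singular extremal as the first one.
\end{proof}

We will use several times the identity
\begin{equation}\label{eq:ibp}
\int\eta\,(z\Delta y-y\Delta z)=-\int z\,(2\nabla\eta\cdot\nabla y+y\Delta\eta)=\int y\,(2\nabla\eta\cdot\nabla z+z\Delta\eta).
\end{equation}
It holds when $y=z=0$ on the part of the boundary that meets the support of $\eta$.

\begin{lemma}\label{lem:cacc}
Let $B'\Subset B$ be balls. Let $y,z\in H^2_{loc}(B)$ and $f,G\ge0$ satisfy
$$z\Delta y-y\Delta z\ge z^2+G-f(|y|+|z|),\qquad y\Delta y\ge-\Lambda|y|(|z|+f).$$
Then $\int_{B'}(z^2+G)\le C\int_B(y^2+f^2)$, where $C$ depends only on $\Lambda$, $B$ and $B'$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B;[0,1])$ equal to $1$ on $B'$. Set $X:=\|\zeta^2z\|_2$ and $Y:=\|y\|_2+\|f\|_2$. We have
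$$\|\zeta\nabla y\|_2^2=-\int\zeta^2y\Delta y+\frac12\int y^2\Delta(\zeta^2)\le CY(X+Y).$$
Then (\ref{eq:ibp}) with $\eta=\zeta^4$ gives
$X^2+\int\zeta^4G\le CY(X+Y)+CX\|\zeta\nabla y\|_2\le\frac12X^2+CY^2$.
\end{proof}

For an extremal in $B_r(x_0)$, define $v_r(x):=r^{-2}v(x_0+rx)$ and $q_r(x):=r^{-4}q(x_0+rx)$ in $B_1$. The pair $(v_r,q_r)$ still satisfies (\ref{eq:wr0}). With $h$, $p$ and $v$ evaluated at $x_0+rx$, we have $|\Delta v_r|\le1+\kappa$ and $\Delta q_r=2pv_r+r^2hq_r$. The system can also be written
\begin{equation}\label{eq:resc}
\Delta v_r=\tfrac12\big(h-\tfrac12\big)+r^2(h+v)v_r,\qquad \Delta q_r=2v_r+r^2(h+2v)q_r .
\end{equation}

\begin{lemma}\label{lem:core}
Let $M\ge1$. There exist $C,\delta>0$, depending only on $d,\kappa,M$, such that the following holds for every $r>0$ and every extremal in $B_r(x_0)$ with $p\le M$.
\begin{enumerate}
\item[(i)] If $N:=\|q_r\|_{L^2(B_1)}$, then $\int_{B_{3/4}}(v_r^2+|q_r|)\le CN^2$. If moreover $r\le1$, then $\|q_r\|_{C^{1,1/2}(B_{1/2})}\le C(1+N)$.
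\item[(ii)] If $|q|\le\delta r^4$ in $B_r(x_0)$, then the extremal is singular in $B_{r/2}(x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral bound is Lemma \ref{lem:cacc} with $f=0$. As $\Delta v_r$ is bounded, it implies $|v_r|\le C(1+N)$ in $B_{2/3}$, for every $r$. Interior estimates for $q_r$ then complete (i).

Assume that $N\le1$. Kato's inequality and $h\ge0$ give $\Delta|q_r|\ge-2M|v_r|\ge-C$ in $B_{2/3}$. By the mean value inequality,
$$|q_r|\le CN^2s^{-d}+Cs^2\quad\hbox{in }B_{1/4},\quad\hbox{for all }s\le\tfrac14 .$$
For $N$ small we choose $s=N^{2/(d+2)}$, and we obtain
$$\int_{B_{1/4}}q_r^2\le\sup_{B_{1/4}}|q_r|\int_{B_{1/4}}|q_r|\le CN^{4/(d+2)}N^2\le4^{-8-d}N^2 .$$
This means that $\|q_{r/4}\|_{L^2(B_1)}\le N$. By induction $\|q_{r/4^j}\|_{L^2(B_1)}\le N$ for all $j$, so $q(x_0)=0$. If $\delta$ is small, this argument applies in $B_{r/2}(x)$ for each $x\in B_{r/2}(x_0)$. Hence $q=0$ in $B_{r/2}(x_0)$, and (\ref{eq:sys}) gives $u=h=\frac12$ there.
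\end{proof}

We write $D_L(x):=\mathrm{dist}(x,\partial\Omega_L)$.

\begin{lemma}\label{lem:bound}
There exist $M$ and $R$ such that, for all large $L$, the Dirichlet extremal of $\Omega_L$ satisfies $p\le M$ and is singular in $\{D_L\ge R\}$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, with $\chi(s)=s^2$ for $s\le\frac14$ and $\chi=\frac12$ for $s\ge1$. Fix $T$ so large that $T^{-2}\chi''+\chi(1-\chi)$ has a positive infimum, and let $w:=\chi(D_L/T)$. For large $L$, $D_L$ is smooth in $\{D_L\le T\}$ and $\Delta D_L=O(1/L)$ there. So $\Delta w+w(1-w)\ge c>0$, with $c$ independent of $L$. With $z:=u-w$, a direct computation gives
$$z\Delta p-p\Delta z=p\big(z^2+\Delta w+w(1-w)\big)-h(wp+z)\ge cp-\kappa,$$
because $p\le1$ a.e. where $h>0$.

By elliptic estimates, $z$ and $\nabla z$ are bounded independently of $L$. Given $x_0\in\Omega_L$ and $a\le1$, we use (\ref{eq:ibp}) with $\eta=\exp(-a\sqrt{1+|x-x_0|^2})$ and get $\int\eta(cp-\kappa)\le Ca\int\eta p$. Fixing $a$ small, we deduce that $\int_{B_1(x_0)\cap\Omega_L}p\le C$. The extension of $p$ by $0$ satisfies $\Delta p\ge-p-\kappa$ in $\R^d$, so the local maximum principle gives $p(x_0)\le M$. The last claim is Lemma \ref{lem:core}(ii) with $\delta R^4=M$.
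\end{proof}

\section{The one-dimensional problem}\label{sec:1d}

This section contains the proof of Theorem \ref{th:1d}, except for (iii), which is obtained together with Theorem \ref{th:nd}.

\subsection{Construction of the boundary layer}

Consider the Dirichlet extremal of $(0,L)$, and let $\ell:=L/2$. By uniqueness it is symmetric, so $v'(\ell)=q'(\ell)=0$. The function $W:=vq'-qv'$ satisfies $W'\ge v^2+c_0|q|$ and $W(\ell)=0$. Let $b(L)\in(0,\ell]$ be its first zero. If $b(L)<\ell$, then $v=q=0$ on $[b(L),\ell]$.

On $[0,b(L))$ we have $W<0$. The zeros of $q$ in this interval are thus simple, and $v\ne0$ at them. We can write there
\begin{equation}\label{eq:angle}
v=-\sqrt{v^2+q^2}\,\cos\varphi,\qquad q=\sqrt{v^2+q^2}\,\sin\varphi,\qquad \varphi(0)\in(-\tfrac\pi2,0),
\end{equation}
and $\varphi'=-W/(v^2+q^2)>0$. We say that $L$ is {\em saturated} if $v(\ell)=q(\ell)=0$.

\begin{lemma}\label{lem:glue}
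There exists $b>\pi/2$ such that $L$ is saturated if and only if $L\ge2b$. There is an extremal $(U,P,h_*)$ on $(0,\infty)$, singular on $(b,\infty)$, such that for all $L\ge2b$ the Dirichlet extremal is $(U,P,h_*)(\min\{x,L-x\})$.
\end{lemma}

\begin{proof}
Large lengths are saturated by Lemma \ref{lem:bound}. If $L$ is saturated, then $v,q,v',q'$ vanish at $b(L)$. We cut the extremal at this point. For any $L'\ge2b(L)$, we place this piece at the left end of $(0,L')$, its mirror image at the right end, and the singular extremal in between. The result is a Dirichlet extremal, so $L'>\pi$, and by Lemma \ref{lem:suff} it is the optimal one. Thus $L'$ is saturated and $b(L')=b(L)$. Taking $L'$ large shows that $b(L)$ is the same for all saturated $L$.
\end{proof}

We denote by $b_1<b_2<\dots$ the zeros of $P-1$ in $(0,b)$, at which $h_*$ switches. As in \cite{Nadin}, the Hamiltonian locates them with respect to the critical points of the state.

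\begin{lemma}\label{lem:ham}
The function $U'$ has exactly one zero between two consecutive switches.
\end{lemma}

\begin{proof}
Differentiation shows that
$$\mathcal H:=U'P'+PU(1-U)+\kappa U(1-P)_+$$
is constant, and its value at $b$ is $\frac14$. At a switch this reads $U'P'=(U-\frac12)^2>0$. So $U'$, like $P'$, has opposite signs at consecutive switches. Where $h_*=0$, $U$ is strictly concave. Where $h_*=\kappa$, $w:=U-1+\kappa$ is a nonzero solution of $w''=Uw$, so $ww'$ is increasing. In both cases $U'$ vanishes only once.
\end{proof}

\subsection{The self-similar cell}

Letting $r\to0$ in (\ref{eq:resc}) leads to
\begin{equation}\label{eq:Q}
Q''=2V,\quad V''=\tfrac12\big(g-\tfrac12\big),\quad 0\le g\le\kappa,\quad g=\kappa\hbox{ on }\{Q<0\},\quad g=0\hbox{ on }\{Q>0\}.
\end{equation}
This system is invariant under $Q\mapsto Q^s:=s^{-4}Q(s\,\cdot)$. The differences $y=Q_2-Q_1$ and $z=V_2-V_1$ of two solutions satisfy
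\begin{equation}\label{eq:wrQ}
(zy'-yz')'=2z^2+\tfrac12|y|\,|g_2-g_1| .
\end{equation}

\begin{lemma}\label{lem:cell}
Along a sequence $r\to0$, the functions $t\mapsto r^{-4}(P(b-rt)-1)$ converge in $C^1_{loc}(\R)$ to a solution $Q$ of (\ref{eq:Q}) that vanishes on $(-\infty,0]$. There exists $\rho\in(0,1)$ such that $Q(\rho t)=\rho^4Q(t)$. The positive zeros of $Q$ are simple, and each interval $[\rho t,t)$, $t>0$, contains two of them. In particular, there are infinitely many $b_k$, and $b_k\to b$.
\end{lemma}

\begin{proof}
The rescalings of $U-\frac12$ and $P-1$ vanish for $t\le0$. By (\ref{eq:resc}) and Gronwall's lemma they are bounded in $W^{2,\infty}_{loc}$, which gives the limit. As $P\not\equiv1$ near $b$, Lemma \ref{lem:core}(ii) gives $\max_{[0,t]}|Q|\ge\delta t^4$ for all $t>0$.

Comparing $Q$ with the zero solution in (\ref{eq:wrQ}), we find that $VQ'-QV'>0$ on $(0,\infty)$. Hence $VQ'>0$ at each positive zero of $Q$. These zeros accumulate at $0$ and at $+\infty$. Otherwise, near one of these ends, $Q''''=g-\frac12$ would be a nonzero constant and $Q$ would have its sign, contrary to (\ref{eq:Q}).

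The Hamiltonian $V'Q'-V^2-\frac12Q(g-\frac12)$ is constant, hence zero. So $V'Q'=V^2>0$ at the positive zeros of $Q$. In each interval where $Q>0$, the affine function $V'$ therefore has exactly one zero, which we call a {\em crest}. Since $V$ and $V'$ are positive at the left end of the interval, $V>0$ at the crest.

Let $a<a'$ be consecutive crests, and define $\rho>0$ by $V(a)=\rho^2V(a')$. We compare $Q$ with $Q^\rho(\cdot-a'+a/\rho)$. The differences vanish near $-\infty$, and $z(a')=z'(a')=0$. By (\ref{eq:wrQ}), $z=0$ and hence $y=0$ on $(-\infty,a']$. The two supports thus start at the same point, which means that $\rho=a/a'<1$. A solution of (\ref{eq:Q}) continues uniquely as long as its zeros are simple, so $Q=Q^\rho$ on $\R$. Finally, the cell $[a,a')$ contains exactly two zeros.
\end{proof}

By self-similarity, there exist $c,C>0$ such that, for $t>0$,
\begin{equation}\label{eq:Qb}
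|Q^{(i)}(t)|\le Ct^{4-i}\quad(0\le i\le4),\qquad |Q(t)|+t|Q'(t)|\ge ct^4 .
\end{equation}

\subsection{Counting the reserves}

For $\pi<L<2b$, the pair $(v,q)$ does not vanish on $[0,\ell]$. We define $\Theta(L):=\varphi(\ell)$, with $\varphi$ as in (\ref{eq:angle}).

\begin{lemma}\label{lem:cont}
After rescaling to $(0,1)$, the functions $u$ and $p$ depend continuously on $L>\pi$ in $C^1$. The function $\Theta$ is continuous and positive, $\Theta<\pi/2$ for $L$ near $\pi$, and $\Theta\to\infty$ as $L\to2b$.
\end{lemma}

\begin{proof}
Along a sequence of lengths tending to $L>\pi$, we may assume that the efforts converge weakly-$*$ and the states in $C^1$. The yields are bounded below, by comparison with a small constant effort, so the limit state is positive. The principal eigenvalues of the operators $\mathcal L$ then have a positive limit, and the adjoint states converge in $C^1$. The limit is a Dirichlet extremal, hence the optimal one. This proves the continuity statements.

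We have $\Theta>0$ because $\{p>1\}$ is nonempty. As $L\to\pi$, $u\to0$ since (\ref{eq:u}) has no positive solution in $(0,\pi)$. Hence $v<0$ and $\Theta<\pi/2$. Lastly, $\varphi$ is unbounded on $[0,b)$ when $L=2b$, by Lemma \ref{lem:cell}. As $\Theta(L)\ge\varphi(x)$ for all $x<\ell$, continuity gives $\Theta\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cross}
If $\Theta(2\ell_0)=n\pi$ for an integer $n\ge1$, then $\Theta(2\ell)-n\pi$ has the sign of $\ell-\ell_0$ for $\ell$ near $\ell_0$.
\end{lemma}

\begin{proof}
Let $\omega:=(-1)^{n+1}$. For the length $2\ell_0$ we have $q(\ell_0)=0$ and $\omega v(\ell_0)>0$. If $\omega=-1$, we also have $u(\ell_0)>1-\kappa$. Indeed, between the last switch and $\ell_0$, $w:=u-1+\kappa$ solves $w''=uw$ with $w'(\ell_0)=0$. So it has the sign of $w(\ell_0)$ throughout, and it is positive at that switch because $v>0$ there. By continuity, for all half-lengths $\ell$ and all points near $\ell_0$,
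\begin{equation}\label{eq:signs}
\omega q''=\omega(2pv+hq)>0,\qquad\hbox{and}\qquad \omega v''<0\ \hbox{ wherever }\ \omega q>0 .
\end{equation}
Let $\Gamma(\ell)$ be the value of $\omega q$ at the midpoint of $(0,2\ell)$. It has the sign of $n\pi-\Theta(2\ell)$, and $\Gamma(\ell_0)=0$. It is thus enough to prove that, for $\ell_1<\ell_2$ near $\ell_0$,
$$\Gamma(\ell_2)\ge0\quad\Longrightarrow\quad\Gamma(\ell_1)>\Gamma(\ell_2).$$
(Take $\ell_2=\ell_0$, and then $\ell_1=\ell_0$.)

Suppose instead that $\Gamma(\ell_2)\ge\max\{0,\Gamma(\ell_1)\}$. Let $z=u_2-u_1$ and $y=p_2-p_1$ be the differences of the two extremals on $[0,\ell_1]$. By (\ref{eq:signs}), on $[\ell_1,\ell_2)$ we have $\omega q_2'<0$, $\omega q_2>\Gamma(\ell_2)$ and $\omega u_2'>0$. Hence
$$\omega y(\ell_1)>0,\qquad\omega y'(\ell_1)<0,\qquad\omega z'(\ell_1)>0 .$$
By (\ref{eq:wr}) and $y(0)=z(0)=0$, we have $zy'-yz'\ge0$ on $[0,\ell_1]$. This forces $\omega z(\ell_1)<0$.

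Let $a$ be the last zero of $yz$ in $[0,\ell_1)$. On $(a,\ell_1]$ the quotient $z/y$ is negative and nonincreasing. It is thus bounded, and so $z(a)=0$. On this interval $\omega y>0$, which implies $\omega(h_2-h_1)\le0$. Consequently $J:=\omega(u_2'u_1-u_1'u_2)$ satisfies
$$J'=u_1u_2\,\omega(z+h_2-h_1)<0,\qquad J(a)=u_1(a)\,\omega z'(a)\le0 .$$
This contradicts $J(\ell_1)=u_1(\ell_1)\,\omega u_2'(\ell_1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1d}, except (iii)]
Let $\kappa>\frac12$. Part (ii) follows from Lemmas \ref{lem:glue}, \ref{lem:ham} and \ref{lem:cell}, since $Uh_*=\frac14$ on $(b,\infty)$. By Lemmas \ref{lem:cont} and \ref{lem:cross}, $\Theta$ takes the value $n\pi$ at exactly one length $L_n$, is smaller before it and is larger after it. These lengths increase to $2b$. If $L_{n-1}<L\le L_n$, then $(n-1)\pi<\Theta\le n\pi$. The effort then starts from $\kappa$ and switches exactly $n$ times in $(0,\ell)$, at the points where $\varphi=0,\pi,\dots,(n-1)\pi$. Part (i) follows by symmetry.

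Now let $\kappa\le\frac12$. On $\{u<\frac12\}$ we have $u''<0$, so each component of this set reaches $0$ or $L$, and there are at most two. On each of them $p$ is concave, so each meets at most one component of $\{p>1\}$. Conversely, every component of $\{p>1\}$ meets $\{u<\frac12\}$, for otherwise $p$ would be convex on it and equal to $1$ at its ends. So $\{p>1\}$ has at most two components, and every reserve contains one of them.
\end{proof}

\section{Chattering in any dimension}

We now turn to Theorem \ref{th:nd}. Convergence to the one-dimensional layer as $L\to\infty$ yields any prescribed finite number of reserves. To get all of them for a fixed $L$, we then show that closeness to $Q$ at one scale propagates to all smaller scales. We write $x=(x',t)\in\R^{d-1}\times\R$, and $M$ is the constant of Lemma \ref{lem:bound}.

\subsection{Convergence to the boundary layer}

We use weak unique continuation \cite[Theorem 17.2.6]{Hormander}: if $w\in H^2_{loc}$ satisfies $|\Delta w|\le\Lambda|w|$ in a connected open set and vanishes in a ball, then $w\equiv0$.

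\begin{lemma}\label{lem:conv}
The Dirichlet extremal of $\Omega_L$ satisfies $\|p-P\circ D_L\|_{C^1(\overline{\Omega_L})}\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bound}, $u$ and $p$ are bounded in $C^{1,1/2}$, and only a layer of fixed width needs to be considered. We move an arbitrary boundary point to the origin, rotate, and extract a limit. It is a bounded extremal in $\{t>0\}$, singular for $t>R$, with $u=p=0$ on $\{t=0\}$. We must show that $z:=u-U(t)$ and $y:=p-P(t)$ vanish.

Let $K_j(a,a'):=(-j,j)^{d-1}\times(a,a')$. Fix $0<a<a'$ and $\Lambda$. We claim that, if $|\Delta w|\le\Lambda|w|+f$ in $K_2(0,a')$ and $w=0$ on $\{t=0\}$, then for every $\theta>0$
\begin{equation}\label{eq:uc}
\int_{K_1(0,a')}w^2\le\theta\int_{K_2(0,a')}w^2+C_\theta\Big(\int_{K_2(0,a')}f^2+\int_{K_2(a,a')}w^2\Big).
\end{equation}
If not, there is a sequence bounded in $L^2(K_2(0,a'))$ for which the left side equals $1$ and the bracket tends to $0$. By elliptic estimates, a subsequence converges strongly in $L^2(K_1(0,a'))$ and locally in $K_2(0,a')$. The limit is nonzero, satisfies $|\Delta w|\le\Lambda|w|$, and vanishes in $K_2(a,a')$. This contradicts unique continuation.

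Let $T:=\max\{R,b\}+1$, $K_j:=K_j(0,T)$, $I(j):=\int_{K_j}(y^2+z^2)$ and $\mathcal W:=z\Delta y-y\Delta z$. By Lemma \ref{lem:wr} and (\ref{eq:diff}),
$$|\Delta y|\le C|y|+C\sqrt{\mathcal W}\ \hbox{ everywhere},\qquad y^2\le C\mathcal W\ \hbox{ for }t>b .$$
Choose $a>0$ such that $p,P<1$ for $t<2a$. In that strip $h=h_*=\kappa$, so $|\Delta z|\le C|z|$. For $t>a$ we have $z^2\le C\mathcal W$, because $P$ is bounded below there. We apply (\ref{eq:uc}) to $y$ with the pair $(b,T)$ and to $z$ with the pair $(a,2a)$, and we sum over integer translations in $x'$. For every $\theta>0$ and every integer $j\ge1$, this gives
$$I(j)\le\theta I(2j)+C_\theta\int_{K_{2j}}\mathcal W .$$
Next we use (\ref{eq:ibp}) with a cutoff $\eta(x')$, followed by the standard gradient estimate for $|\Delta y|\le C(|y|+|z|)$:
$$\int_{K_{2j}}\mathcal W\le\frac Cj\int_{K_{3j}}|z|\big(|y|+|\nabla y|\big)\le\frac CjI(4j).$$
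Taking $\theta$ small, we get $I(j)\le4^{-d}I(4j)$ for all large $j$. As $I(j)\le Cj^{d-1}$, iteration gives $I\equiv0$.
\end{proof}

\subsection{The linearized equation}

In this subsection $Q$ may be replaced by any $Q^s$ with $s\in[\rho,1]$, and the constants are uniform in $s$. Define
$$m:=\kappa\sum_{\tau>0,\ Q(\tau)=0}\frac{\delta_\tau}{|Q'(\tau)|},\qquad S(t):=4Q(t)-tQ'(t),$$
where $\delta_\tau$ is the Dirac mass. We also write $m$ for $dx'\otimes m$. Differentiating $Q''''=g-\frac12$ gives $Q^{(5)}=-mQ'$ on $(0,\infty)$. Since $mQ=0$, it follows that both $Q'$ and $S$ solve $\chi''''+m\chi=0$ there. They satisfy $Q'(\rho t)=\rho^3Q'(t)$ and $S(\rho t)=\rho^4S(t)$, and are therefore linearly independent on every interval $(0,\tau)$.

\begin{lemma}\label{lem:lin}
Let $\psi\in H^2(B_{1/2})$ have norm at most $1$, vanish for $t\le0$, and solve $\Delta^2\psi+m\psi=0$ in $B_{1/2}\cap\{t>0\}$ in the sense of distributions. Then there exist $A,B\in\R$ and $A'\in\R^{d-1}$ such that $|A|+|A'|+|B|\le C$ and
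$$\big|\psi(x)-(A+A'\cdot x')Q'(t)-BS(t)\big|\le C|x|^5\quad\hbox{in }B_{1/8},$$
where $C$ depends only on $d$ and $\kappa$.
\end{lemma}

\begin{proof}
By (\ref{eq:Qb}), the mass of $m$ at $\tau$ is at most $C\tau^{-3}$. Moreover $\tau^{-3}w(\tau)^2\le C\int_{\rho\tau}^\tau(t^{-4}w^2+t^{-2}w'^2)$. Hardy's inequality then gives $\int_{(0,a)}w^2dm\le C\int_0^aw''^2$ whenever $w(0)=w'(0)=0$. By density, we may test the equation with any compactly supported $H^2$ function that vanishes for $t\le0$.

Testing with $\zeta^4\psi$, for a cutoff $\zeta$, gives $\int\Delta\psi\,\Delta(\zeta^4\psi)\le0$. This bounds the local $H^2$ norm of a solution by its $H^1$ norm. The equation is invariant under translations in $x'$, so we can apply this bound repeatedly to difference quotients. Thus all the derivatives of $\psi$ in $x'$ are solutions, locally bounded in $H^2$. By the Sobolev embedding, $x'\mapsto\psi(x',\cdot)$ is smooth from $\{|x'|\le\frac14\}$ to $H^2(0,\frac14)$, with a bound for each derivative.

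Let $w$ be $\psi$ or one of its derivatives in $x'$. The constants below may depend on the order of this derivative. For fixed $x'$, as a function of $t$,
$$w''''+mw=f:=-2\Delta_{x'}w''-\Delta_{x'}^2w,\qquad w(0)=w'(0)=0 .$$
Since $m\ge0$, any solution $\chi\in H_0^2(0,\tau)$ of $\chi''''+m\chi=f$ satisfies $\|\chi''\|_2\le\tau^2\|f\|_2$. Taking $f=0$, we see that no nontrivial combination of $Q'$ and $S$ belongs to $H_0^2(0,\tau)$. So for $\tau_j:=\rho^j/4$ there are unique $A_j,B_j$ such that $w_j:=w-A_jQ'-B_jS\in H_0^2(0,\tau_j)$. With $f_j:=\|f\|_{L^2(0,\tau_j)}$, we have
$$\|w_j''\|_{L^2(0,\tau_j)}\le\tau_j^2f_j,\qquad \sup_{(0,\tau_j)}|w_j|\le\tau_j^{7/2}f_j,\qquad|A_0|+|B_0|\le C .$$
By scaling, $\|(AQ'+BS)''\|_{L^2(0,\tau_j)}$ is comparable to $|A|\tau_j^{3/2}+|B|\tau_j^{5/2}$. Applying this to $w_j-w_{j+1}$ gives
\begin{equation}\label{eq:AB}
|A_{j+1}-A_j|+\tau_j|B_{j+1}-B_j|\le C\tau_j^{1/2}f_j .
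\end{equation}
We know that $f_j\le C$. Hence $|A_j|\le C$, $|B_j|\le C\tau_j^{-1/2}$ and $\|w''\|_{L^2(0,\tau_j)}\le C\tau_j^{3/2}$. This holds for all the derivatives in $x'$, so in fact $f_j\le C\tau_j^{3/2}$. By (\ref{eq:AB}) again, $A_j$ and $B_j$ have bounded limits, which they approach at rates $\tau_j^2$ and $\tau_j$. Therefore
$$|w(x',t)-A_w(x')Q'(t)-B_w(x')S(t)|\le Ct^5,\qquad |A_w|+|B_w|\le C .$$
In particular $|\nabla_{x'}^2\psi|\le Ct^3$, and so $\psi(x',t)=\psi(0,t)+x'\cdot\nabla_{x'}\psi(0,t)+O(|x|^5)$. We conclude by inserting the expansions of $\psi$ and $\nabla_{x'}\psi$ at $x'=0$.
\end{proof}

\subsection{Improvement of flatness}

For $\xi\in\R^d\setminus\{0\}$, let $Q_\xi(x):=|\xi|^{-4}Q(\xi\cdot x)$. The direction of $\xi$ orients the profile and its length fixes the phase of the oscillation, with $Q_{\rho\xi}=Q_\xi$. In the next two lemmas we consider an extremal in $B_r(x_0)$ with $p\le M$, and we set
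$$E(x_0,r,\xi):=r^{-4-d/2}\|q-Q_\xi(\cdot-x_0)\|_{L^2(B_r(x_0))}=\|q_r-Q_{r\xi}\|_{L^2(B_1)} .$$
All constants depend only on $d$, $\kappa$ and $M$.

\begin{lemma}\label{lem:flat}
There exist $\gamma\in(0,\frac18)$ and $C_0,\e_0>0$ with the following property. Suppose that $r\le\e\le\e_0$ and $E(x_0,r,\xi)\le\e$, and let $\nu$ be a unit vector with $\nu\cdot\xi\ge|\xi|/2$. Then there exist $\tilde x\in x_0+\R\nu$ and $\tilde\xi$ such that
$$|\tilde x-x_0|\le C_0\e r,\qquad|\tilde\xi-\xi|\le C_0\e|\xi|,\qquad E(\tilde x,\gamma r,\tilde\xi)\le\e/2 .$$
\end{lemma}

\begin{proof}
The constants $\gamma$ and $C_0$ are chosen in Step 3, from bounds that do not involve them. Suppose that the statement fails along a sequence with $r_j\le\e_j\to0$. Denote by $v_j,q_j,h_j$ the rescaled functions in $B_1$. After a rotation, and since $Q_{\rho\xi}=Q_\xi$, we may assume that the rescaled profile is $Q^{s_j}(t)$, with $s_j\to s\in[\rho,1]$. Let $V_j$ and $g_j$ be associated with it by (\ref{eq:Q}), and set
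$$y_j:=(q_j-Q^{s_j})/\e_j,\qquad z_j:=(v_j-V_j)/\e_j .$$

{\em Step 1: compactness.} By Lemma \ref{lem:core}(i), $v_j$ is bounded in $L^2(B_{3/4})$ and $q_j\to Q^s$ in $C^1(B_{1/2})$. As $r_j^2\le\e_j^2$, (\ref{eq:resc}) gives
\begin{equation}\label{eq:yz}
\Delta z_j=\frac{h_j-g_j}{2\e_j}+O(\e_j),\qquad\Delta y_j=2z_j+O(\e_j)\qquad\hbox{in }L^2(B_{3/4}).
\end{equation}
Moreover $\|y_j\|_{L^2(B_1)}\le1$ and $y_j(h_j-g_j)\le0$. Lemma \ref{lem:cacc} yields
$$\int_{B_{2/3}}\Big(z_j^2+\frac{|y_j|\,|h_j-g_j|}{2\e_j}\Big)\le C .$$
So, up to extraction, $y_j\to\psi$ weakly in $H^2(B_{1/2})$ and strongly in $H^1(B_{1/2})$, with $\|\psi\|_{H^2}\le C$. For $t<0$ we have $g_j=\frac12$, and the second term of the integrand is at least $c_0|y_j|/\e_j$. Hence $\psi=0$ for $t<0$. By (\ref{eq:yz}), $(h_j-g_j)/\e_j\to\Delta^2\psi$ in the sense of distributions.

{\em Step 2: the limit equation.} We work in a compact subset of $B_{1/2}\cap\{t>0\}$. Away from the zeros of $Q^s$, we have $h_j=g_j$ for large $j$. Let $\tau>0$ be a zero of $Q^s$, let $\lambda:=(Q^s)'(\tau)\ne0$, and let $\tau_j\to\tau$ be the corresponding zero of $Q^{s_j}$. By $C^1$ convergence, the nearby zeros of $q_j$ form a graph $t=\tau_j+\eta_j(x')$, with $\eta_j\to0$ uniformly. The mean value theorem gives
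$$0=\e_jy_j(x',\tau_j)+(\lambda+o(1))\,\eta_j(x').$$
The traces of $y_j$ converge, so $\eta_j/\e_j\to-\psi(\cdot,\tau)/\lambda$ in $L^2_{loc}$. For a test function $\phi$ supported near $\{t=\tau\}$, it follows that
$$\int\frac{h_j-g_j}{\e_j}\,\phi=\frac{\kappa\,\mathrm{sign}\,\lambda}{\e_j}\int\!\!\int_{\tau_j}^{\tau_j+\eta_j(x')}\phi\,dt\,dx'\ \longrightarrow\ -\frac\kappa{|\lambda|}\int(\psi\phi)(x',\tau)\,dx' .$$
Thus $\Delta^2\psi+m\psi=0$ for $t>0$, where $m$ is the measure associated with $Q^s$.

{\em Step 3: the new profile.} Lemma \ref{lem:lin}, applied with $Q^s$, gives a function
$$\psi_0=(A+A'\cdot x')(Q^s)'+B\big(4Q^s-t(Q^s)'\big)$$
such that $|A|+|A'|+|B|\le C_1$ and $\|\psi-\psi_0\|_{L^2(B_\gamma)}\le C_1\gamma^{5+d/2}$ for all $\gamma<\frac18$. We fix $\gamma$ with $C_1\gamma<\frac12$, and $C_0:=2C_1$. In the rescaled variables, define
$$\tilde\xi_j:=s_j(\e_jA',\,1-\e_jB),\qquad\tilde x_j:=-\e_jA\,\nu_j/(\nu_j)_d ,$$
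where $(\nu_j)_d\ge\frac12$ is the last coordinate of $\nu_j$. They satisfy the first two inequalities of the lemma. As $Q\in C^3(\R)$, Taylor's formula shows that $(Q_{\tilde\xi_j}(\cdot-\tilde x_j)-Q^{s_j})/\e_j\to\psi_0$ uniformly in $B_1$. Therefore
$$\e_j^{-1}\gamma^{-4-d/2}\|q_j-Q_{\tilde\xi_j}(\cdot-\tilde x_j)\|_{L^2(B_\gamma(\tilde x_j))}\longrightarrow\gamma^{-4-d/2}\|\psi-\psi_0\|_{L^2(B_\gamma)}<\tfrac12 .$$
So the third inequality also holds for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:iter}
There exist $\e_1,\beta,C>0$ with the following property. If $r\le\e\le\e_1$, $|\nu|=1$ and $E(x_0,r,\nu)\le\e$, then there exist $x_*\in x_0+\R\nu$ and $\xi$ such that $|x_*-x_0|\le C\e r$, $|\xi-\nu|\le C\e$ and
\begin{equation}\label{eq:exp}
|q(x_*+x)-Q_\xi(x)|+|x|\,|\nabla q(x_*+x)-\nabla Q_\xi(x)|\le C\big(\e|x|/r\big)^\beta|x|^4\quad\hbox{for }|x|\le r/4 .
\end{equation}
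\end{lemma}

\begin{proof}
Let $r_j:=\gamma^jr$ and $\xi_0:=\nu$. Lemma \ref{lem:flat} gives inductively $x_j\in x_0+\R\nu$ and $\xi_j$ with
$$E(x_j,r_j,\xi_j)\le2^{-j}\e,\qquad|x_{j+1}-x_j|\le C_02^{-j}\e r_j,\qquad|\xi_{j+1}-\xi_j|\le C_02^{-j}\e|\xi_j| .$$
Its hypotheses persist if $\e_1$ is small, since $r_j\le2^{-j}\e$, $|\xi_j-\nu|\le C\e$, and the balls are nested. Let $x_*$ and $\xi$ be the limits. By (\ref{eq:Qb}), $|Q_{\xi_j}(\cdot-x_j)-Q_\xi(\cdot-x_*)|\le C2^{-j}\e r_j^4$ in $B_{r_j}(x_j)$. Hence $E(x_*,r',\xi)\le C2^{-j}\e$ for $r_{j+1}/2\le r'\le r_j/2$. With $\alpha\in(0,1)$ defined by $\gamma^\alpha=\frac12$, this gives
$$E(x_*,r',\xi)\le C(\e r'/r)^\alpha\quad\hbox{for all }r'\le r/2 .$$
By Lemma \ref{lem:core}(i) at $x_*$, $q_{r'}-Q_{r'\xi}$ is also bounded in $C^{1,1/2}(B_{1/2})$. By interpolation, its $C^1(B_{1/2})$ norm is at most $C(\e r'/r)^\beta$ for some $\beta\in(0,1)$. It remains to take $r'=2|x|$.
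\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nd} and of Theorem \ref{th:1d}(iii)]
Fix $\e$ small. By Lemma \ref{lem:cell}, we can fix $r\le\min\{\e,b/2\}$ such that $\|r^{-4}(P(b-rt)-1)-Q(t)\|_{L^2(B_1)}\le\e/2$. For $\sigma\in\partial\Omega_L$, let
$$\nu:=-n(\sigma),\qquad x_0:=\sigma+b\,n(\sigma),\qquad q_\sigma(t):=q(\sigma+t\,n(\sigma)).$$
We have $D_L(x_0+x)=b-\nu\cdot x+O(1/L)$ for $|x|\le r$. So Lemma \ref{lem:conv} gives $E(x_0,r,\nu)\le\e$ for all $\sigma$, once $L$ is large. Lemma \ref{lem:iter} provides $\xi$ and a point $x_*(\sigma)=:\sigma+t_\infty(\sigma)n(\sigma)$, with $|t_\infty-b|\le C\e r\le r/16$. We now describe $q_\sigma$ in four overlapping ranges.

{\em (a) $0\le t\le b-r/8$.} The zeros of $P-1$ in this interval are simple. By Lemma \ref{lem:conv}, so are those of $q_\sigma$ when $L$ is large.

{\em (b) $t=t_\infty-s$ with $0<s\le r/4$.} In the variable $\ln s$, the function $s^{-4}Q_\xi(s\nu)$ has period $|\ln\rho|$ and two zeros per period. These zeros are uniformly nondegenerate by (\ref{eq:Qb}). By (\ref{eq:exp}), $s^{-4}q_\sigma(t_\infty-s)$ differs from this function by $O((\e s/r)^\beta)$, and the same holds for the derivatives in $\ln s$. For $\e$ small, $q_\sigma$ therefore has infinitely many zeros in this range, all simple. Their successive distances $s_k$ to $t_\infty$ satisfy $s_{k+2}/s_k\to\rho$.

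{\em (c) $t=t_\infty+s$ with $0<s\le r/8$.} The function $Q_\xi$ vanishes in $B_{s/2}(-s\nu)$, so $|q|\le C\e^\beta s^4$ in $B_{s/2}(x_*-s\nu)$. For $\e$ small, Lemma \ref{lem:core}(ii) shows that the extremal is singular in a neighbourhood of $\sigma+t\,n(\sigma)$.

{\em (d) $D_L\ge b+r/16$.} By Lemma \ref{lem:conv}, $q\to0$ uniformly on $\{D_L\ge b\}$. For $L$ large, Lemma \ref{lem:core}(ii) with radius $r/16$ shows that the extremal is singular in all of $\{D_L\ge b+r/16\}$.

It follows that the zeros of $q_\sigma$ in $(0,t_\infty)$ are simple and form a sequence $t_1(\sigma)<t_2(\sigma)<\dots\to t_\infty(\sigma)$, with the stated ratio. As $q_\sigma(0)=-1$, (\ref{eq:sys}) gives the formula for $\overline h$. The first $k$ zeros are stable under $C^1$ perturbations of $q_\sigma$, so each $t_k$ is of class $C^1$ by the implicit function theorem. Lemma \ref{lem:conv} gives $t_k\to b_k$ as $L\to\infty$, and $t_\infty\to b$ because $\e$ is arbitrary. For $d=1$ we have $t_k=b_k$, which proves Theorem \ref{th:1d}(iii).

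It remains to prove that $t_\infty$ is of class $C^1$. It is lower semicontinuous as the supremum of the $t_k$, and upper semicontinuous by (c). Let $\sigma'$ be close to $\sigma$, and set $x:=x_*(\sigma')-x_*(\sigma)$ and $a:=x\cdot\xi/|\xi|$. We claim that
$$a^4\le C|x|^{4+\beta},$$
where $C$ may now depend on $r$. If $a>0$, this follows from (\ref{eq:exp}) and (\ref{eq:Qb}), because $q$ and $\nabla q$ vanish at $x_*(\sigma')$. If $a<0$, then (\ref{eq:exp}) gives $|q|\le C|x|^{4+\beta}$ in $B_{|a|}(x_*(\sigma'))$. The claim then follows from Lemma \ref{lem:core}(ii), because $q\not\equiv0$ near $x_*(\sigma')$.

So $|x\cdot\xi|\le C|x|^{1+\beta/4}$, while $|\xi\cdot n(\sigma)|\ge\frac12$. In local coordinates on $\partial\Omega_L$, this shows first that $t_\infty$ is Lipschitz. It then shows that $t_\infty$ has at each point an affine approximation with error at most $C|\sigma'-\sigma|^{1+\beta/4}$, where $C$ does not depend on the point. Hence $t_\infty\in C^{1,\beta/4}$.
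\end{proof}

\section{Discussion and open problems}

The large habitat in Theorem \ref{th:nd} serves to bound $p$ and to make $q$ close to the profile $Q$ at one scale. Lemma \ref{lem:iter} is local, and applies wherever these two properties hold. We do not know whether, in an arbitrary domain, there are infinitely many reserves as soon as $\overline h=\frac12$ on an open set. An answer would probably require a classification of the blow-up limits that are not one-dimensional.

Our proofs use compactness, so they give no explicit size beyond which Theorem \ref{th:nd} holds. In dimension one, it would be natural to prove that $(2b-L_{n+2})/(2b-L_n)\to\rho$, and to find for which $\kappa<\frac12$ a reserve is present at every length.

Finally, if a cost $c\int h$ is subtracted from the yield, the switching function becomes $u(1-p)-c$. The remainders in Lemmas \ref{lem:suff} and \ref{lem:wr} then have no obvious sign, and our proof of uniqueness does not carry over.

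\end{document}
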